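\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\ADD}{\mathcal{ADD}}
\newcommand{\DROP}{\mathcal{DROP}}
\DeclareMathOperator{\val}{val}

\title{Bi-point Rounding for $k$-Median without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowda, Pensyl, Srinivasan and Trinh proved that a bi-point solution for $k$-median can be rounded at a loss of a factor $1.3064+\eps$, using $O(\frac1\eps\log\frac1\eps)$ extra facilities. Their proof combines star rounding with $29$ further algorithms, and bounds the resulting non-linear program by a computer search over about $75$ million boxes.

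We give a short, self-contained proof that can be checked by hand. It uses three instances of a single rule: close the facilities of one solution at random, and open a facility of the other when its at most two designated neighbors are closed. The result is slightly stronger, with factor $1.3063+\eps$ and $O(1/\eps)$ extra facilities.
\end{abstract}

\section{Introduction}

An instance of $k$-median consists of clients and facilities in a metric space with distance $d$, together with an integer $k$. The cost of a set $S$ of facilities is the sum, over all clients $j$, of the distance $d(j,S)$. One seeks a cheapest set of size $k$. Lagrangian relaxation naturally produces two sets instead, one too small and one too large. This paper is about the cost of turning such a pair into a single set of nearly the right size.

\subsection{Related Work}

Jain and Vazirani~\cite{JV} introduced these pairs, now called \emph{bi-point solutions}, and rounded them at a loss of a factor $2$. The greedy algorithm of Jain, Mahdian and Saberi~\cite{JMS} yields a bi-point solution of cost essentially at most twice the optimum. Li and Svensson~\cite{LS} showed that a constant number of extra facilities can be removed at negligible loss, and used this freedom to lower the rounding factor to $\frac{1+\sqrt3}{2}+\eps$.

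The next two improvements were computer-assisted. Byrka, Pensyl, Rybicki, Srinivasan and Trinh~\cite{BPRST} obtained $1.3371+\eps$. Gowda, Pensyl, Srinivasan and Trinh~\cite{GPST} obtained $1.3064+\eps$, and with it a $2.613$-approximation for $k$-median. They give each facility of the smaller solution two backups and classify the facilities by the ratio of the two backup distances. Their final interval-arithmetic computation took about ten days on $64$ cores. They also proved that no factor below $\sqrt{(1+\sqrt5)/2}\approx1.272$ is possible, even with $o(k)$ extra facilities.

Later algorithms for $k$-median bypass bi-point rounding. They achieve the ratios $2+\eps$~\cite{CGLSS,BGHLWW}, $1.9999$~\cite{BGHLSVWW} and $1.95$~\cite{Buhai}, and a recent preprint announces $1+2/e+\eps$~\cite{OAI}. These results do not imply the rounding theorem of~\cite{GPST}, whose benchmark is the cost of the given bi-point solution. We know of no other proof of that theorem.

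\subsection{Our Work}

\begin{definition}[Bi-point solution]
A bi-point solution consists of nonempty facility sets $F_1,F_2$ with $|F_1|\le k\le|F_2|$, and weights $a,b\ge0$ satisfying $a+b=1$ and $a|F_1|+b|F_2|=k$. Writing $D_1,D_2$ for the costs of $F_1,F_2$, its cost is $aD_1+bD_2$.
\end{definition}

\begin{theorem}\label{thm:main}
Given a bi-point solution and $\eps\in(0,1]$, a randomized algorithm finds a set of at most $k+O(1/\eps)$ facilities whose cost is at most
\[
(1.3063+\eps)\,(aD_1+bD_2).
\]
Its expected running time is polynomial in the input size and $1/\eps$.
\end{theorem}

This implies the main theorem of~\cite{GPST}. Taking $\eps=10^{-4}$ also shows that their factor $1.3064$ needs only an absolute constant number of extra facilities.

The algorithm either returns $F_1$ or runs one of three schemes. The first is the star rounding of~\cite{LS}. The other two, $\ADD$ and $\DROP$, rest on a division of $F_1$ into \emph{light} and \emph{heavy} facilities. A light facility simply takes turns with its nearest neighbor in $F_2$. If there are few heavy facilities, $\ADD$ keeps them all open and can still afford a good fraction of $F_2$. If there are many, $\DROP$ needs to close only a small fraction of $F_2$, and opens a heavy facility only when its two nearest neighbors are both closed.

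The main point is that the division depends on how many clients use each backup, and not just on distances. The two backup distances can then be traded against each other within the clients of one facility (Lemma~\ref{lem:heavy}). Their ratio disappears from the analysis, and so does the need for a hierarchy of classes.

Several ideas are borrowed. Nearest-neighbor backups come from~\cite{JV,LS}. Using a second backup, and taking the best of several algorithms with different opening probabilities, come from~\cite{BPRST,GPST}. Our budget lemma is a variant of pipage and dependent rounding~\cite{AS,Sri}. Rounding groups separately at $O(1)$ extra facilities per group appears in~\cite{LS}, and nearly independent rounding under a budget was developed in~\cite{BPRST,HPST}. Everything we use is proved below.

Section~\ref{sec:prelim} defines schemes and proves the budget lemma. Sections~\ref{sec:star} and~\ref{sec:family} analyze the three schemes, and Section~\ref{sec:factor} combines their bounds. Section~\ref{sec:discussion} has closing remarks.

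\section{Bi-point Rounding Algorithm}

\subsection{Preliminaries}\label{sec:prelim}

Let $\rho=1.3063$. If $D_1\le\rho(aD_1+bD_2)$, we return $F_1$. If $|F_2|=k$, we return the cheaper of $F_1$ and $F_2$. In the remaining case $a,b>0$, $|F_2|\ge2$, and the bi-point cost is positive. After scaling, we may therefore assume
\begin{equation}\label{eq:normal}
aD_1+bD_2=1,\qquad D_1>\rho,\qquad D_2<1.
\end{equation}
Put $\Delta=|F_2|-|F_1|>0$, so that $k=|F_1|+b\Delta=|F_2|-a\Delta$.

We treat $F_1$ and $F_2$ as disjoint by making two colocated copies of each common facility. Ties between distances are broken in a fixed arbitrary way. For a client $j$, write $i_1\in F_1$ and $i_2\in F_2$ for its nearest facilities in the two sets, and $d_1,d_2$ for its distances to them. Thus $d(i_1,i_2)\le d_1+d_2$.

\begin{definition}[Scheme]
A scheme names one of $F_1,F_2$ as the set $V$ of \emph{leaders}, and the other as the set $U$ of \emph{followers}. It gives each follower $u$ a set $\Gamma(u)\subseteq V$ of at most two \emph{guards} (exactly one if $U=F_2$), and it specifies a \emph{closing probability} $x\in[0,1]$. A set $R\subseteq V$ of closed leaders determines the open set
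\[
S(R)=(V\setminus R)\cup\{u\in U:\Gamma(u)\subseteq R\}.
\]
\end{definition}

In words, a follower is open exactly when all its guards are closed. In particular, a follower with no guards is always open.

Fix a client $j$, and let $u_j$ be the follower among $i_1,i_2$. We send $j$ to $i_2$ if it is open, and otherwise to $i_1$ if it is open. If both are closed, then $u_j$ has an open guard, and we send $j$ to the closest one, say $v$. Define the \emph{detour} $\lambda_j(R)$ to be $\max\{0,d(j,v)-d_1\}$ in this last case, and $0$ otherwise. The client then travels at most
\[
\ell_j(R)=d_2\cdot\mathbf 1[i_2\text{ is open}]+d_1\cdot\mathbf 1[i_2\text{ is closed}]+\lambda_j(R).
\]
The first two terms depend on the state of a single leader, and the detour depends on at most three leaders.

Now let each leader be closed independently with probability $x$. The \emph{size} of the scheme is $\E|S(R)|$, and its \emph{value} is $\val=\sum_j\E[\ell_j(R)]$. We also put $M=\sum_j\max_R\lambda_j(R)$. The next lemma lets us work with these independent choices, even though they respect the budget only on average.

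\begin{lemma}[Budget lemma]\label{lem:budget}
Given a scheme of size at most $k$ and an integer $t\ge1$, a randomized polynomial-time algorithm opens at most $k+2t+1$ facilities, with expected cost at most $\val+3M/t$.
\end{lemma}

\begin{proof}
For $X\in[0,1]^V$, define the multilinear polynomial
\[
N(X)=\sum_{v\in V}(1-X_v)+\sum_{u\in U}y_u,\qquad\text{where } y_u=\prod_{v\in\Gamma(u)}X_v.
\]
Start with every $X_v=x$. Then $N(X)$ is the size of the scheme, so $N(X)\le k$. Assign each leader independently and uniformly to one of $t$ groups.

\emph{Rounding.} While some group has three fractional coordinates, choose two of them, $v$ and $w$, with $\partial_vN\cdot\partial_wN\ge0$ at the current point. Let $(\alpha,\beta)=(\partial_wN,-\partial_vN)$, or $(1,0)$ if both derivatives vanish. Adding $s\alpha$ to $X_v$ and $s\beta$ to $X_w$ changes $N$ by
\[
s^2\alpha\beta\;\partial_v\partial_wN\le0,
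\]
since $\alpha\beta\le0$ and $\partial_v\partial_wN$ is the number of followers with guard set $\{v,w\}$. The values of $s$ that keep $X$ in the cube form a compact interval with $0$ in its interior. Move to one of its endpoints, chosen at random so that $\E[s]=0$. Each step makes another coordinate integral. After at most $|V|$ steps, we have $N(X)\le k$ and at most $2t$ fractional coordinates.\footnote{To keep bit lengths polynomial, round each coordinate to an adjacent multiple of $1/Q$, independently and without bias, at the start and after each step. This preserves the expectations of multilinear functions. With $Q=(|V|+1)(|V|+2|U|)$, it increases $N$ by at most $1$ in total, and so costs at most one more facility.}

\emph{Opening.} Open every leader with $X_v<1$. There are at most $\sum_v(1-X_v)+2t$ of them. For the followers, use systematic sampling: lay half-open intervals of lengths $y_u$ end to end, pick $\xi\in[0,1)$ uniformly, and open $u$ if its interval meets $\xi+\mathbb Z$. This opens $u$ with probability $y_u$, and opens at most $\sum_u y_u+1$ followers. The total is at most $N(X)+2t+1\le k+2t+1$.

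\emph{Cost.} Fix a client $j$. Given the groups and the final $X$, draw a set $R$ that contains each leader $v$ independently with probability $X_v$. The algorithm opens every leader outside $R$. The events ``$u_j\in S(R)$'' and ``the algorithm opens $u_j$'' both have conditional probability $y_{u_j}$, so we may couple them to coincide. The route of $j$ uses only leaders and $u_j$. Hence $j$ pays at most $\ell_j(R)$.

Now condition only on the groups. Each step has mean zero and changes coordinates of just one group. So any product of factors $X_v$ or $1-X_v$, over leaders from distinct groups, is a martingale. It follows that each leader lies in $R$ with probability $x$, and that leaders from distinct groups do so independently. The first two terms of $\ell_j(R)$ therefore have the same expectation as in the scheme. So does $\lambda_j(R)$, unless two of its at most three leaders share a group. This has probability at most $3/t$, so it adds at most $\frac3t\max_R\lambda_j(R)$ to the expectation. Summing over clients proves the lemma.
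\end{proof}

\subsection{Star-Rounding Algorithm}\label{sec:star}

In the scheme $\SR$, the leaders are $F_1$ and the closing probability is $b$. Each facility of $F_2$ is guarded by its nearest facility in $F_1$. The following bound is that of Li and Svensson~\cite{LS}.

\begin{lemma}\label{lem:star}
$\SR$ has size $k$, value at most $1+2abD_2$, and $M\le2D_2$.
\end{lemma}

\begin{proof}
Each leader is open with probability $a$ and each follower with probability $b$, so the size is $k$. For a client $j$, the guard of $i_2$ is within distance $d_2+d(i_2,i_1)\le d_1+2d_2$. The detour is thus at most $2d_2$. It can be positive only when $i_1$ is closed and that guard is open, which has probability $0$ or $ab$. Hence $\E[\ell_j]\le bd_2+ad_1+2ab\,d_2$. Sum over clients and use~\eqref{eq:normal}.
\end{proof}

\subsection{Main Pair of Algorithms}\label{sec:family}

For $i\in F_1$, let $\sigma_1(i)$ and $\sigma_2(i)$ be its nearest and second-nearest facilities in $F_2$, at distances $\delta_1(i)\le\delta_2(i)$. The \emph{clients of $i$} are those with $i_1=i$. Such a client is \emph{direct} if $i_2=\sigma_1(i)$, and \emph{indirect} otherwise. Let $m_i$ and $n_i$ be the numbers of direct and indirect clients of $i$, and set
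\[
L_i=\sum_{j:\,i_1(j)=i}\big(d_1(j)+d_2(j)\big),\qquad W_i=n_i\,\delta_1(i).
\]
Then $\sum_iL_i=D_1+D_2$, and the triangle inequality gives
\begin{equation}\label{eq:L}
L_i\ge m_i\,\delta_1(i)+n_i\,\delta_2(i).
\end{equation}
Call $i$ \emph{light} if $3W_i\le L_i$, and \emph{heavy} otherwise. Let $h$ be the number of heavy facilities. Apart from $a,b,D_1,D_2$, the analysis involves only two parameters:
\[
\theta=\frac{\Delta}{\Delta+h}\in(0,1],\qquad W=\sum_{i\text{ light}}W_i.
\]

\subsubsection{Algorithm Definition}

Assume $b\ge\frac14$. This will hold whenever we use the next two schemes. Put
\[
p=b\theta,\qquad q=1-\sqrt b,\qquad \pi=\max\{\tfrac17,\,2q\theta\}\le1.
\]
In both schemes the leaders are $F_2$. The remaining data are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
Scheme & Closing probability & Guards of a light $i$ & Guards of a heavy $i$\\ \hline
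$\ADD$ & $1-p$ & $\sigma_1(i)$ & none\\
$\DROP$ & $\pi$ & $\sigma_1(i)$ & $\sigma_1(i),\ \sigma_2(i)$
\end{tabular}
\end{center}

\subsubsection{Bounding the number of facilities}

\begin{lemma}\label{lem:size}
$\ADD$ and $\DROP$ have size at most $k$.
\end{lemma}

\begin{proof}
The size of $\ADD$ is
\[
p|F_2|+(1-p)(|F_1|-h)+h=|F_1|+p(\Delta+h)=|F_1|+b\Delta=k.
\]
The size of $\DROP$ is
\[
(1-\pi)|F_2|+\pi(|F_1|-h)+\pi^2h=|F_2|-f(\pi),\qquad\text{where } f(x)=x(\Delta+h)-x^2h.
\]
Since $h=\Delta(1-\theta)/\theta$ and $4\theta(1-\theta)\le1$,
\[
f(2q\theta)=2q\Delta-4q^2\theta(1-\theta)\Delta\ge(2q-q^2)\Delta=a\Delta.
\]
As $f$ is increasing on $[0,\frac12]$, we also have $f(\frac17)\ge a\Delta$ when $2q\theta<\frac17$. In either case the size is at most $|F_2|-a\Delta=k$.
\end{proof}

\subsubsection{Cost Analysis}

The key estimate concerns a single heavy facility.

\begin{lemma}\label{lem:heavy}
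In $\DROP$, the expected detours of the clients of a heavy facility $i$ sum to at most $\pi L_i$.
\end{lemma}

\begin{proof}
We drop the argument $i$ from $\sigma_1,\sigma_2,\delta_1,\delta_2$. A direct client has a detour only when $\sigma_1$ is closed and $\sigma_2$ is open. Its expected detour is at most $\pi(1-\pi)\delta_2$.

An indirect client has a detour only when $i_2$ is closed and some guard of $i$ is open. The detour is at most $\delta_1$ if $\sigma_1$ is open, and at most $\delta_2$ if only $\sigma_2$ is open. Its expectation is therefore at most
\[
\pi(1-\pi)\delta_1+\pi^2(1-\pi)\delta_2.
\]
(If $i_2=\sigma_2$, the second case does not occur.)

Since $i$ is heavy, $W_i>0$, and we may set $r=m_i/n_i$ and $z=\delta_2/\delta_1\ge1$. The expected detours sum to at most
\[
\pi(1-\pi)\,(m_i\delta_2+n_i\delta_1+\pi n_i\delta_2)=\pi(1-\pi)\big(1+(r+\pi)z\big)W_i.
\]
By~\eqref{eq:L}, the number $T=r+z$ satisfies $T\le L_i/W_i<3$. So it suffices to prove
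\begin{equation}\label{eq:key}
(1-\pi)\big(1+(r+\pi)z\big)\le T.
\end{equation}

If $r\le1$, then $(1-r)(z-1)\ge0$ gives $1+rz\le T$. Also $z\le T$, so the left side of~\eqref{eq:key} is at most $(1-\pi)(1+\pi)T\le T$.

If $r>1$, then $2<T<3$. By the AM--GM inequality, $(r+\pi)z\le(T+\pi)^2/4$. It is therefore enough to show that
\[
\psi(T)=(1-\pi)\big(4+(T+\pi)^2\big)-4T
\]
is negative on $[2,3]$. This function is convex, and since $\pi\ge\frac17$,
\[
\psi(2)=-4\pi-3\pi^2-\pi^3<0,\qquad \psi(3)=1-7\pi-5\pi^2-\pi^3<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:values}
Both schemes have $M\le3(D_1+D_2)$, and
\begin{align}
\val(\ADD)&\le D_1-\theta(D_1-1)+\tfrac14W,\label{eq:add}\\
\val(\DROP)&\le D_2+\tfrac{\pi}{7}\,(14D_1-15W).\label{eq:drop}
\end{align}
\end{lemma}

\begin{proof}
Let $i$ be light, and let $x$ be the closing probability. Exactly one of $i$ and $\sigma_1(i)$ is open, so direct clients of $i$ have no detour. An indirect client has a detour only when $i_2$ is closed and $\sigma_1(i)$ is open, and that detour is at most $\delta_1(i)$. The expected detours at light facilities therefore sum to at most $x(1-x)W$.

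In $\ADD$, heavy facilities are always open, so their clients have no detours. Hence
\[
\val(\ADD)\le pD_2+(1-p)D_1+p(1-p)W.
\]
This gives~\eqref{eq:add}, because $p(D_1-D_2)=\theta(D_1-1)$ and $p(1-p)\le\frac14$.

For $\DROP$, the definition of light facilities gives $\sum_{i\text{ heavy}}L_i\le D_1+D_2-3W$. By Lemma~\ref{lem:heavy},
\begin{align*}
\val(\DROP)&\le(1-\pi)D_2+\pi D_1+\pi(D_1+D_2-3W)+\pi(1-\pi)W\\
&=D_2+2\pi D_1-\pi(2+\pi)W.
\end{align*}
This gives~\eqref{eq:drop}, because $2+\pi\ge\frac{15}7$.

Finally, a light facility contributes at most $W_i\le L_i$ to $M$. A heavy one has $m_i<2n_i$, by~\eqref{eq:L} and $L_i<3W_i$. It contributes at most $(m_i+n_i)\delta_2(i)\le3n_i\delta_2(i)\le3L_i$.
\end{proof}

\subsection{The Rounding Factor}\label{sec:factor}

Write $G=D_1-D_2>0$, so that $D_1=1+bG$ and $D_2=1-aG$. We first record what happens when the bound for $\SR$ exceeds $\rho$.

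\begin{lemma}\label{lem:range}
If $2abD_2>0.3063$, then $D_1<1.6325$, $\;0.21<a<0.6$, and $G<0.935$.
\end{lemma}

\begin{proof}
We have $0.3063<2abD_2=2a(1-aD_1)\le1/(2D_1)$, which gives the first bound.

Since $D_1>\rho$, we also have $2a(1-\rho a)>0.3063$. This concave quadratic in $a$ peaks between $0.21$ and $0.6$, and is below $0.305$ at both of these points. This gives the second bound.

The nonnegative numbers $(1+G)a$, $b$ and $D_2$ sum to $2$, so their product is at most $8/27$. Hence $1+G<16/(27\cdot0.3063)<1.935$.
\end{proof}

In particular $b>0.4$ in this case, so $\ADD$ and $\DROP$ are defined.

\begin{lemma}\label{lem:factor}
If $2abD_2>0.3063$, then the right side of~\eqref{eq:add} or of~\eqref{eq:drop} is at most $\rho$.
\end{lemma}

\begin{proof}
Let $Y$ be the right side of~\eqref{eq:drop}. If $\pi=\frac17$, then $a>0.21$ and $0<G<1$ give
\[
Y\le D_2+\frac27D_1=\frac{9+(2-9a)G}{7}<\frac{9.11}{7}<\rho.
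\]

Otherwise $\pi=2q\theta$. Suppose that the right side of~\eqref{eq:add} exceeds $\rho$, that is,
\[
W>4\big(\rho-D_1+\theta(D_1-1)\big).
\]
Substituting this into $Y$ yields
\[
Y<D_2+\frac\pi7\big(74D_1-60\rho-60\,\theta(D_1-1)\big).
\]
We have $74D_1-60\rho\le60\cdot1.118\,(D_1-1)$. Indeed, this rearranges to $6.92D_1\le11.298$, which follows from $D_1<1.6325$. Using $\pi=2q\theta$ and $D_1-1=bG$, we obtain
\[
Y<D_2+\frac{120}{7}\,\theta(1.118-\theta)\,qbG\le D_2+5.36\,qbG=1+(5.36\,qb-a)G,
\]
since $\theta(1.118-\theta)\le0.559^2$ and $\frac{120}7\cdot0.559^2<5.36$.

Put $s=\sqrt b$, so that $q=1-s$ and $a=1-s^2$. The AM--GM inequality for the three numbers $2.68s$, $2.68s$ and $6.36-5.36s$ gives
\[
5.36\,qb-a=s^2(6.36-5.36s)-1\le\frac{2.12^3}{2.68^2}-1<0.327.
\]
Therefore $Y<1+0.327\cdot0.935<\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume~\eqref{eq:normal}. If $2abD_2\le0.3063$, select $\SR$. Otherwise select $\ADD$ if the right side of~\eqref{eq:add} is at most $\rho$, and $\DROP$ if it is not. By Lemmas~\ref{lem:star}, \ref{lem:size} and~\ref{lem:values}--\ref{lem:factor}, the selected scheme has size at most $k$, value at most $\rho$, and $M\le8$.

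Apply Lemma~\ref{lem:budget} with $t=\lceil48/\eps\rceil$. It always opens at most $k+O(1/\eps)$ facilities, and its expected cost is at most $\rho+\eps/2$. By Markov's inequality, the cost is at most $\rho+\eps$ with probability $\Omega(\eps)$. Repeat until this happens, which takes $O(1/\eps)$ runs in expectation.
\end{proof}

\section{Discussion}\label{sec:discussion}

In~\cite{GPST}, a client whose facility $i_1$ has a close first backup and a distant second one is charged according to the ratio of those distances. This is what forces ever finer classes. Here that charge is offset by the indirect clients of the same facility, who pay for the distant backup in~\eqref{eq:L} but usually need only the close one. When there are too few indirect clients for this, the facility is light, and alternating it with its nearest neighbor is cheap.

The gain from $1.3064$ to $1.3063$ is incidental, and we have not optimized the constants. The argument does not close the gap to the lower bound of about $1.272$ from~\cite{GPST}. Doing so may require the further backups suggested there.

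\end{document}
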